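# The optimal coding radius of a finitary 3-coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$ and let $\varphi$ be positive and nonincreasing. We prove that $\mathbb Z^d$ has a proper 3-coloring that is a finitary factor of an iid process, with coding radius satisfying $\mathbb P(R>r)=O(\varphi(r))$, if and only if $\sum_r 1/(r^2\varphi(r))<\infty$. Thus $(\log r)^{1+\varepsilon}/r$ is attainable, while $1/r$ and $(\log r)/r$ are not. Previously the optimal tail was known up to a factor $r^{o(1)}$. The same series gives a sharp speed-up theorem for all two-dimensional shifts of finite type.

## 1. Introduction

A process $X$ on $\mathbb Z^d$ is a *finitary factor of iid* (ffiid) if $X=F(Y)$, where $Y$ is an iid family of labels, $F$ is measurable and commutes with translations, and the *coding radius* $R$ is almost surely finite. Here $R$ is the least $r$ such that $F(y')_0=F(Y)_0$ for every $y'$ that agrees with $Y$ on the $\ell^1$-ball of radius $r$ about $0$. We write $R_v$ for the coding radius at $v$. All colorings are proper.

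### Previous results

Holroyd, Schramm and Wilson [1] showed that for $d\ge2$ the optimal tail of $R$ is given by a tower function for four or more colors, and by a power law for three colors. For three colors, their Theorem 2 states that:

- some ffiid 3-coloring has $\mathbb P(R>r)<r^{-\alpha}$, for a small $\alpha>0$;
- every ffiid 3-coloring has $\mathbb ER^2=\infty$.

The best later results known to me are those of Grebík and Rozhoň [2], who determined the exponent. They constructed an ffiid 3-coloring with $\mathbb P(R>r)\le r^{-1+o(1)}$. They also proved a speed-up theorem: a shift of finite type on $\mathbb Z^2$ that supports an ffiid process with tail $o(1/r)$ supports one with tower tails. This gives a lower bound of order $1/r$ for 3-colorings, and in particular $\mathbb ER=\infty$. These results do not decide whether $O(1/r)$ is attainable.

### New results

We improve both bounds, and the improved bounds match.

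**Theorem 1.** *Let $d\ge2$.*

*(i) Let $\varphi:\{1,2,\dots\}\to(0,\infty)$ be nonincreasing, with*
$$\sum_{r\ge1}\frac1{r^2\varphi(r)}<\infty .$$
*Then there is an ffiid 3-coloring of $\mathbb Z^d$ with $\mathbb P(R>r)=o(\varphi(r))$. The factor map can be chosen to commute with all isometries of $\mathbb Z^d$.*

*(ii) Every ffiid 3-coloring of $\mathbb Z^d$ satisfies*
$$\sum_{r\ge1}\frac1{r^2\,\mathbb P(R>r)}<\infty. \tag{1}$$

For example, the tail bound $r^{-1}\log r\,(\log\log r)^{\gamma}$ is attainable exactly when $\gamma>1$.

**Corollary 2.** *Let $d\ge 2$. Every ffiid 3-coloring of $\mathbb Z^d$ has $r\,\mathbb P(R>r)\to\infty$. There is one with $\mathbb E[R/\log^\beta(R+2)]<\infty$ if and only if $\beta>2$.*

The lower bound holds much more generally.

**Theorem 3.** *Let $S$ be a shift of finite type on $\mathbb Z^2$ that supports no ffiid process whose coding radius has exponential tails. Then every ffiid process in $S$ satisfies (1).*

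Consequently, the hypothesis $o(1/r)$ in the speed-up theorem of [2] can be weakened to divergence of the series (1). By Theorem 1(i), no weaker condition on the tail suffices.

The only outside result used to prove these three statements is the bound $\mathbb ER^2=\infty$ from [1].

### Ideas and credits

For the construction, we round each site successively to grids of mesh $w_1<w_2<\cdots$. The $k$th grid is aligned only on patches of size $r_k$. The seams between patches stretch expected distances by a factor $1+O(w_k/r_k)$. If $\sum w_k/r_k<\infty$, two neighbors therefore remain unmerged after $k$ steps with probability $O(1/w_k)$. We keep parallel walls apart, as in [1, Section 4] and the orthogonal markers of Gao and Jackson [3]. Patch centers are selected in rounds, as in Luby's algorithm [4].

For the lower bound, a standard percolation argument shows that the sets $\{v:R_v>r\}$ must contain long paths. This already gives the order $1/r$ of [2]. We then show that these paths have to bend at every scale, and we find the sharp cost of the bending. Related phenomena are known for fractal percolation and random curves [5, 6, 7], and summing deviations from straightness over scales goes back to Jones [8]. Our Lemma 6 uses Córdoba's $L^2$ method [9] and resembles lower bounds for Steiner spanners [10].

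**Notation.** We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the $\ell^\infty$ norm. Distances are $\ell^\infty$ unless stated otherwise. Paths are nearest-neighbor paths. The positive constants $c,C$ may change from line to line. In Sections 3 and 4 they are absolute.

## 2. The construction

### 2.1 Rounding at one scale

An *$\ell$-pair* is a pair of sites that differ in at most one coordinate, and by at most $\ell$.

In this section the randomness consists of iid uniform variables indexed by pairs $(a,i)$, where $a\in\mathbb Z^d$ and $i\in\{0,\dots,d\}$. We call $i$ the *type*. An isometry fixes type $0$ and permutes the other types as it permutes the coordinate axes.

Such a family is an isometry-equivariant factor, of radius $1$, of ordinary iid vertex labels. Indeed, give each site $a$ independent uniform variables $\eta_a,\zeta_a^0,\dots,\zeta_a^d$. Rank the axes at $a$ by the values $\eta_{a+e_i}+\eta_{a-e_i}$. Assign $\zeta_a^0$ to $(a,0)$, and assign $\zeta_a^j$ to $(a,i)$ if axis $i$ has rank $j$. Each uniform variable can then be split into countably many independent ones.

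**Lemma 4.** *There is $\Lambda_0=\Lambda_0(d)$ with the following property. Let $\ell,w,r$ be positive integers, with $w\ge\Lambda_0\ell$ odd and $r$ a multiple of $w$. There are random maps $q,b:\mathbb Z^d\to\mathbb Z^d$, isometry-equivariant functions of the labels, such that almost surely:*

*(a) $\|q(x)-x\|<w/2$ for all $x$.*

*(b) For every $\ell$-pair $x,y$, the sites $q(x),q(y)$ form a $2w$-pair. If moreover $b(x)\ne b(y)$, then $q(x)=q(y)$.*

*In addition, with constants depending only on $d$:*

*(c) For all $x,y$,*
$$\mathbb E|q(x)-q(y)|\le(1+Cw/r)|x-y|,\qquad \mathbb P\big(q(x)\ne q(y)\big)\le C|x-y|/w .$$

*(d) The restrictions of $q,b$ to $[-r,r]^d$ are determined by the labels within $\ell^1$-distance $rT$ of $0$, where $\mathbb P(T>t)\le Ce^{-ct}$.*

**Proof.** *Choosing centers.* We accept pairs $(a,i)$ in rounds $1,2,\dots$. Call $(x,i)$ *covered* once a pair $(a,i)$ with $\|a-x\|\le3r$ has been accepted. In each round, every pair is proposed independently with probability $r^{-d}$. A proposal $(a,i)$ is accepted if all of the following hold:

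1. No other proposal of this round, of any type, is within distance $10r$ of $a$.
2. Some $(x,i)$ with $\|x-a\|\le r$ is uncovered at the start of the round.
3. Every previously accepted $(a',i')$ with $\|a-a'\|\le10r$ satisfies $\operatorname{dist}(a_j-a'_j,w\mathbb Z)>\ell$ for every coordinate $j$.

By rules 1 and 2, accepted pairs of the same type are more than $2r$ apart. So at most $N=(d+1)12^d$ accepted pairs lie within distance $11r$ of any site. Put $\Lambda_0=12dN$.

Suppose that $(x,i)$ is uncovered at the start of a round. Among the sites $a$ with $\|a-x\|\le r$, rule 3 excludes a proportion at most $Nd(2\ell+1)\cdot 2/w\le1/2$. Hence, with conditional probability at least
$$\tfrac12(2r+1)^d\,r^{-d}\,(1-r^{-d})^{(d+1)(22r+1)^d}\ge c,$$
one of the remaining pairs $(a,i)$ is the only proposal within distance $11r$ of $x$. It is then accepted.

Let $T_0$ be the first round after which all $(x,i)$ with $\|x\|\le6r$ are covered. Until then, each round accepts a new pair within distance $7r$ of $0$ with conditional probability at least $c$. This can happen at most $N$ times, so $\mathbb P(T_0>t)\le Ce^{-ct}$.

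After round $T_0$, nothing within distance $5r$ of $0$ is accepted, by rule 2. Acceptance in round $t$ depends only on proposals within distance $10rt$. Thus the proposals within distance $19rT_0$ of $0$ determine $T_0$, all pairs ever accepted within distance $5r$ of $0$, and their rounds.

*The maps.* The *box* of an accepted pair $(a,i)$ is $\{x:\|x-a\|<3r+w/2\}$. Let $\sigma_i(x)$ be the center of the earliest box of type $i$ that contains $x$. It exists almost surely and is unique by rule 1. Put $b=\sigma_0$. For $1\le i\le d$, let
$$q(x)_i=\text{the point of }\sigma_i(x)_i+w\mathbb Z\text{ nearest to }x_i .$$
There are no ties, since $w$ is odd. The rules are isometry-equivariant, and (a) and (d) follow.

*Proof of (b).* Let $y=x+te_j$ with $1\le t\le\ell$. Call type $i$ *active* if $\sigma_i(x)\ne\sigma_i(y)$, or if $i\ge1$ and $q(x)_i\ne q(y)_i$. If $i$ is active, then there is an accepted $(a,i)$ with $\|a-x\|\le5r$ such that
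$$(x_j,y_j)\cap(a_j+w/2+w\mathbb Z)\ne\emptyset .$$
Indeed, if $\sigma_i(x)\ne\sigma_i(y)$, some box of type $i$ contains exactly one of $x,y$, and its faces are at $a_j\pm(3r+w/2)$. Otherwise $i=j$, and a rounding threshold lies between $x_j$ and $y_j$.

Two active types would give two accepted pairs within distance $10r$ of each other with $\operatorname{dist}(a_j-a_j',w\mathbb Z)\le\ell$. Rules 1 and 3 forbid this. So at most one type is active. Together with (a), this proves (b).

*Proof of (c).* By the triangle inequality and a union bound, we may assume $y=x+e_j$. Let $E$ be the event that $\sigma_i(x)\ne\sigma_i(y)$ for some $i$. Accepted pairs have density at most $Cr^{-d}$. At most $Cr^{d-1}$ possible boxes contain exactly one of $x,y$. Hence $\mathbb P(E)\le C/r$.

Put $\delta=q(y)-q(x)$. Always $|\delta|\le2dw$, and outside $E$ we have $\delta\in\{0,we_j\}$. The process $q(x)-x$ is bounded and stationary, so $\mathbb E\delta_j=1$. Therefore
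$$\mathbb E|\delta|\le\mathbb E\delta_j+4dw\,\mathbb P(E)\le1+Cw/r,$$
and $\mathbb P(\delta\ne0)\le\mathbb P(E)+\mathbb E|\delta|/w\le C/w$. ∎

### 2.2 The coloring

Fix an odd integer $\Lambda\ge7\Lambda_0$. For $k\ge1$, put $w_k=\Lambda^k$ and $\ell_k=7\Lambda^{k-1}$. Let $r_k$ be multiples of $w_k$, to be chosen later, with
$$\sum_k w_k/r_k<\infty. \tag{2}$$
Constants may now depend on this sequence. Let $(q_k,b_k)$ be independent pairs of maps given by Lemma 4 with parameters $(\ell_k,w_k,r_k)$. Let $T_k$ be the corresponding variables in (d). Define
$$\Phi_0=\mathrm{id},\qquad \Phi_k=q_k\circ\Phi_{k-1},\qquad B_k=b_k\circ\Phi_{k-1}.$$
By independence, (c) and (2), we have $\mathbb E|\Phi_k(x)-\Phi_k(y)|\le C|x-y|$ for all $k$. A further use of (c) gives
$$\mathbb P\big(\Phi_k(x)\ne\Phi_k(y)\big)\le C|x-y|/w_k. \tag{3}$$
So almost surely any two sites have the same image under $\Phi_k$ for all large $k$.

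Let $a_k(x)\in\{0,1\}$ be the parity of $|B_k(x)-B_{k+1}(x)|$, and set
$$H(x)=|B_1(0)|+\sum_{k\ge1}\big(a_k(x)-a_k(0)\big).$$
The sum has finitely many nonzero terms. It telescopes modulo $2$, so
$$H(x)\equiv|B_1(x)|\pmod 2. \tag{4}$$

Let $x,y$ be a $7$-pair. By (b) and induction, $\Phi_{k-1}(x),\Phi_{k-1}(y)$ form an $\ell_k$-pair for every $k$. If $B_k(x)\ne B_k(y)$, then (b) gives $\Phi_k(x)=\Phi_k(y)$, so all later $B_j$ agree at $x$ and $y$. Thus $B_k(x)\ne B_k(y)$ for at most one $k$, and
$$|H(x)-H(y)|\le2 .$$
Let $\bar H(x)$ be the average of $H$ over $x+Q$, where $Q=\{-3,\dots,3\}^d$. It follows that $|\bar H(x)-\bar H(y)|\le2/7$ for neighbors $x,y$.

Let $h(x)$ be the largest integer that is at most $3\bar H(x)$ and has the parity of $|x|$. For neighbors, $h(x)-h(y)$ is odd and has absolute value less than $2+6/7$. So it equals $\pm1$, and
$$X_x=h(x)\bmod3$$
is a proper 3-coloring.

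By (4), $h(x)-3H(x)$ is the largest integer that is at most $3(\bar H(x)-H(x))$ and has the parity of $|x-B_1(x)|$. This describes $X_x$ using only $|x-B_1(x)|$ and differences of $H$. The description does not refer to the origin, so $X$ is an isometry-equivariant factor of the labels.

Let $\tau$ be the first $k$ for which $\Phi_k$ is constant on $Q$. For $k>\tau$, the function $a_k$ is constant on $Q$. Also $\Phi_{k-1}(Q)\subseteq[-r_k,r_k]^d$, by (a). Hence $\tau$ and $X_0$ can be computed from the restrictions of $q_k,b_k$ to $[-r_k,r_k]^d$ for $k\le\tau+1$. On the null set where this local computation fails, we output a default color. We obtain $R\le\max_{k\le\tau+1}r_kT_k$.

The event $\{\tau\ge k-1\}$ is independent of $T_k$. By (3), its probability is at most $C/w_k$. Therefore
$$\mathbb P(R>t)\le C\sum_{k\ge1}w_k^{-1}e^{-ct/r_k}. \tag{5}$$

### 2.3 Proof of Theorem 1(i)

Let $t_k=\min\{t:\varphi(t)<1/w_k\}$, with $\min\emptyset=\infty$. Then
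$$\sum_k\frac{w_k}{t_k}\le\sum_{t\ge1}\frac1{t^2}\sum_{k:\,w_k<1/\varphi(t)}w_k\le\sum_{t\ge1}\frac2{t^2\varphi(t)}<\infty .$$
Put
$$\delta_k=2^{-k}+\sum_{j\ge1}2^{-|j-k|}\frac{w_j}{t_j},\qquad u_k=\frac{w_k}{\delta_k},\qquad r_k=w_k\lceil1/\delta_k\rceil .$$
The sequence $\delta_k$ is summable, so (2) holds and $r_k\le Cu_k$. Also $u_k\le t_k$. Since $\delta_{k+1}\le2\delta_k$, we have $u_{k+1}\ge2u_k$.

Given an integer $t\ge1$, let $m$ be least with $u_m>t$. Then $t<t_m$, so $\varphi(t)\ge1/w_m$. Splitting (5) at $k=m$ gives
$$\mathbb P(R>t)\le\frac C{w_m}\Big(2+\sum_{j\ge1}\Lambda^je^{-c2^{j-1}}\Big)\le C\varphi(t).$$
Finally, choose a positive nondecreasing $g\to\infty$ with $\sum_t g(t)/(t^2\varphi(t))<\infty$. Applying the above to $\varphi/g$ gives the tail $o(\varphi)$. ∎

## 3. Graphs of functions in sparse random sets

Let $r\ge1$ be a power of $2$, and let $f\ge1$. A random set $U\subseteq\mathbb Z^2$ is *$(r,f)$-sparse* if:

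- it is stationary;
- $\mathbb P(0\in U)\le f/r$;
- its restrictions to any two sets at distance greater than $10r$ are independent.

Throughout this section $D=2^n$, and $U_0,\dots,U_n$ are random sets on one probability space, with $U_k$ being $(2^k,f_k)$-sparse. No independence between different $U_k$ is assumed.

Call $y:\{0,\dots,D\}\to\mathbb Z$ *admissible* if
$$\max_x|y(x)|\le2D,\qquad\sum_{x=0}^{D-1}|y(x+1)-y(x)|\le36D,$$
and $(x,y(x))\in\bigcap_kU_k$ for all but at most $D/100$ values of $x$.

**Proposition 5.** *For every $\varepsilon>0$ there is $A(\varepsilon)$ such that, if $\sum_{k=0}^n1/f_k\ge A(\varepsilon)$, then an admissible function exists with probability at most $\varepsilon$.*

### 3.1 A sparse set offers few slopes

Fix $M=2^{16}$ and $p_0=2^{-616}$, and let $U$ be $(r,f)$-sparse.

A *dyadic interval* is $J=[j2^l,(j+1)2^l)$ with $j,l\in\mathbb Z$. Write $|J|$ for its length and $v_J$ for its left endpoint. A *tube* is a triple $(x,J,i)$, where $x,i\in\mathbb Z$ and $J$ is dyadic with $|J|\ge1/r$.

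The tube is *occupied* if there is a *witness* $W\subseteq U\cap([x,x+r)\times\mathbb Z)$ with at least $r/2$ points, at most one in each column, such that all $(a,b),(a',b')\in W$ satisfy
$$\big|b-i|J|r-v_J(a-x)\big|\le500\,|J|\,r, \tag{6}$$
$$\big|b-b'-v_J(a-a')\big|\le500\,|J|\,r^{1/4}|a-a'|^{3/4}. \tag{7}$$
Since $|J|r$ is an integer, stationarity shows that the probability of occupation depends only on $J$. Call $J$ and its tubes *heavy* if this probability exceeds $p_0$, and *light* otherwise.

**Lemma 6.** *There is an absolute constant $C_1\ge1$ with the following property. Let $\theta_0\le1$ be a power of $2$ with $(M/\theta_0)^2\le r$. Let $\mathcal H$ be the set of heavy dyadic intervals $J\subseteq[-M,M)$ with $|J|\ge\theta_0$. Then*
$$\sum_{J\in\mathcal H}\frac1{|J|}\le C_1f .$$

**Proof.** Call the sum $\Sigma$, and let $Z$ be a large multiple of $Mr$. For $J\in\mathcal H$ and $0\le i<Z/(|J|r)$, let $W_{J,i}$ be a witness for $(0,J,i)$ if there is one, and the empty set otherwise. Put
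$$N_J=\sum_i\mathbf 1_{W_{J,i}},\qquad N=\sum_{J\in\mathcal H}N_J .$$
By (6), $N_J\le C$. Also by (6), for large $Z$ the function $N$ is supported on $U\cap\Omega$, where $\Omega$ is a deterministic rectangle with at most $2Zr$ sites. Moreover
$$\|N_J\|_1\le Z/|J|,\qquad \mathbb E\|N\|_1\ge p_0Z\Sigma/2 .$$

Let $J,J'\in\mathcal H$ with $|J|=2^m|J'|$ and $m\ge0$. Put $u=1+|v_J-v_{J'}|/|J|$. We bound the inner product of $N_J$ and $N_{J'}$ in two ways. First,
$$\langle N_J,N_{J'}\rangle\le C\|N_J\|_1\le C2^{-m}Z/|J'| .$$

Second, fix $i'$. By (6), $W_{J',i'}$ meets $W_{J,i}$ for at most $Cu$ values of $i$. If these two witnesses share two points at horizontal distance $t$, then (7) gives
$$|v_J-v_{J'}|\,t\le1000\,|J|\,r^{1/4}t^{3/4}.$$
Since also $t<r$, we get $t\le Cr/u^4$. So the two witnesses share at most $1+Cr/u^4$ points. Summing over $i$ and $i'$ gives
$$\langle N_J,N_{J'}\rangle\le C\,(u/r+u^{-3})\,Z/|J'| .$$

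The inequality $\min(\alpha,\beta+\gamma)\le\beta+\sqrt{\alpha\gamma}$ combines the two bounds into
$$\langle N_J,N_{J'}\rangle\le C\big(u/r+2^{-m/2}u^{-3/2}\big)Z/|J'| .$$

Fix $J'$ and sum over all $J\in\mathcal H$ with $|J|\ge|J'|$. There are at most $4M/\theta_0$ such intervals, and $u\le3M/\theta_0$, so the terms $u/r$ total at most $12$. For each $m$, the terms $u^{-3/2}$ total at most $C$. Summing also over $J'$, we obtain the deterministic bound $\|N\|_2^2\le CZ\Sigma$. By Cauchy–Schwarz,
$$(p_0Z\Sigma/2)^2\le\mathbb E\|N\|_1^2\le CZ\Sigma\cdot\mathbb E|U\cap\Omega|\le CZ\Sigma\cdot2Zf .$$
This proves the lemma. ∎

### 3.2 The mean difference of slopes

This subsection is deterministic. Given an admissible $y$, extend it to $\mathbb Z$ so that its increments are $D$-periodic. For $0\le m\le k\le n$, define the $D$-periodic functions
$$V_k(x)=\frac{y(x+2^k)-y(x)}{2^k},\qquad \beta_{k,m}(x)=2^{-m}\sum_{j=0}^{2^m-1}\big|V_{k-m}(x+j2^{k-m})-V_k(x)\big| .$$
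Write $\operatorname{Av}$ for averages over $\{0,\dots,D-1\}$, and $\mu$ for the uniform measure on this set. Put
$$G_k=\operatorname{Av}_{x,x'}|V_k(x)-V_k(x')| .$$
Admissibility gives $\operatorname{Av}|V_k|\le36$. Hence $\operatorname{Av}\beta_{k,m}\le72$ and $G_k\le72$.

**Lemma 7.** *Let $1\le m\le k\le n$. Then $G_{k-m}\ge G_k$. For every finite family $\mathcal I$ of intervals of positive length,*
$$\mu\big\{x:\ V_k(x)\in I\text{ and }\beta_{k,m}(x)\ge3|I|\text{ for some }I\in\mathcal I\big\}^2\le(G_{k-m}-G_k)\sum_{I\in\mathcal I}\frac1{|I|}.$$

**Proof.** The value $V_k(x)$ is the mean of the $2^m$ values $V_{k-m}(x+j2^{k-m})$. Periodicity and Jensen's inequality in the second variable give
$$G_{k-m}\ge\operatorname{Av}_{x,x'}\ 2^{-m}\sum_j\big|V_{k-m}(x+j2^{k-m})-V_k(x')\big| .$$
The inner mean is at least $|V_k(x)-V_k(x')|$, by Jensen's inequality. It is also at least $\beta_{k,m}(x)-|V_k(x)-V_k(x')|$, by the triangle inequality. Hence
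$$G_{k-m}-G_k\ge\operatorname{Av}_{x,x'}\big(\beta_{k,m}(x)-2|V_k(x)-V_k(x')|\big)_+ .$$

Partition the set in the statement into sets $E_I$, by choosing one suitable $I$ for each $x$. On $E_I\times E_I$ the last integrand is at least $|I|$. So $G_{k-m}-G_k\ge\sum_I\mu(E_I)^2|I|$. Now apply Cauchy–Schwarz. ∎

### 3.3 The loss at one scale

**Lemma 8.** *There are absolute constants $j_0$ and $c>0$ with the following property. Suppose that $\bar k:=\min(k,n-k)\ge j_0$ and $f_k\le2^{\bar k/4}$. Then, outside an event of probability at most $2^{-(n-k)}$, every admissible $y$ satisfies*
$$\Delta_k:=\sum_{m=1}^k2^{-m/16}(G_{k-m}-G_k)\ge c/f_k .$$

**Proof.** Write $U=U_k$, $f=f_k$, $r=2^k$, $h=r/2$, $V=V_k$ and $\beta_m=\beta_{k,m}$. Let $\theta_0$ be the power of $2$ with
$$\frac1{4C_1f}<\theta_0\le\frac1{2C_1f}.$$
If $j_0$ is large, then $(M/\theta_0)^2\le r\le D/100$. So Lemma 6 applies. In particular, $\mathcal H$ contains no interval of length exactly $\theta_0$.

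*Step 1: tubes along $y$.* For an admissible $y$, put
$$\alpha(x)=\max_{j\in\mathbb Z,\ 1\le m\le k}2^{-|j|-m/8}\beta_m(x+jh).$$
Let $\theta(x)$ be the least power of $2$ that is at least $\max(\theta_0,\alpha(x))$. Let $J(x)$ be the dyadic interval of length $\theta(x)$ that contains $V(x)$. Associate to $x$ the tube
$$\mathsf t(x)=\Big(x,\ J(x),\ \big\lfloor y(x)/(\theta(x)r)\big\rfloor\Big).$$

We have $\alpha(x\pm h)\le2\alpha(x)$. The slope of $y$ across either half of $[x,x+r]$ differs from $V(x)$ by $\beta_1(x)\le2\theta(x)$. The windows of length $r$ starting at $x$ and at $x\pm h$ share a half. Therefore
$$\theta(x\pm h)\le2\theta(x),\qquad|V(x\pm h)-V(x)|\le6\theta(x), \tag{8}$$
and $|y(x+h)-y(x)-hV(x)|\le\theta(x)r$.

Call $(x+h,J',i')$ a *successor* of $(x,J,i)$ if $|J'|\ge\theta_0$ and
$$|J'|/|J|\in\{\tfrac12,1,2\},\qquad|v_{J'}-v_J|\le9|J|,\qquad\big|i'|J'|r-i|J|r-v_Jh\big|\le5|J|r .$$
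The estimates above show that $\mathsf t(x+h)$ is a successor of $\mathsf t(x)$. Each tube has at most $3\cdot37\cdot21<2^{12}$ successors.

Let $0\le x<h$. We have $|y(x)|\le2D$, $|V(x)|\le36D/r$ and $\theta_0\le\theta(x)\le144D/r$. So $\mathsf t(x)$ belongs to a deterministic list of at most
$$C\big(D/(r\theta_0)\big)^3\le C16^{n-k}$$
tubes, which we call *initial*.

*Step 2: most of these tubes are occupied.* We claim that $\mathsf t(x)$ is occupied whenever $(a,y(a))\in U$ for at least $3r/4$ integers $a\in[x,x+r)$.

Write $\theta=\theta(x)$ and $g(a)=y(a)-v_{J(x)}(a-x)$. For $0\le m\le k$, divide $[x,x+r]$ into $2^m$ equal closed intervals, and let $I_m(a)$ be the one containing $[a,a+1]$. Call $a$ *regular* if, for every $1\le m\le k$, the slope of $y$ across $I_m(a)$ is within $48\cdot2^{m/4}\theta$ of $V(x)$. Since $\beta_m(x)\le2^{m/8}\theta$, Markov's inequality bounds the proportion of irregular $a$ by
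$$\tfrac1{48}\sum_{m\ge1}2^{-m/8}\le\tfrac14 .$$

For regular $a$ and $0\le m\le k$, the values of $g$ at the two ends of $I_m(a)$ differ by at most $49\theta r2^{-3m/4}$. The intervals $I_m(a)$ and $I_{m+1}(a)$ share an endpoint, and $a$ is an endpoint of $I_k(a)$. Summing a geometric series gives
$$|g(a)-g(e)|\le125\,\theta r\,2^{-3m/4}\quad\text{for both endpoints $e$ of }I_m(a). \tag{9}$$
Taking $m=0$ and $e=x$ proves (6) for the point $(a,y(a))$.

For distinct regular $a,a'$, choose $m$ with $2^{k-m-1}<|a-a'|\le2^{k-m}$. Then $I_m(a)$ and $I_m(a')$ share an endpoint, so (9) gives
$$|g(a)-g(a')|\le250\,\theta r\,(2|a-a'|/r)^{3/4}.$$
This proves (7). The points $(a,y(a))\in U$ with $a$ regular number at least $r/2$, so they form a witness. The claim follows.

At most $r\le D/100$ values $x\in\{0,\dots,D-1\}$ exceed $D-r$. By admissibility, at most $4D/100$ of the others fail the hypothesis of the claim. Hence
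$$\mu\{x:\mathsf t(x)\text{ is not occupied}\}\le1/20. \tag{10}$$

*Step 3: not too many tubes are both light and occupied.* Put $L=D/h=2^{n-k+1}$. For an *offset* $x_0\in\{0,\dots,h-1\}$, a *chain* is a sequence of $L$ tubes that starts with an initial tube at $x_0$ and continues by successors. Call $x_0$ *unlucky* if one of its chains contains at least $L/2$ light occupied tubes. This event depends only on $U$, and not on $y$.

Tubes of a chain whose indices agree modulo $22$ lie in vertical strips more than $10r$ apart. They are therefore occupied independently. Among any $L/2$ indices, at least $L/44$ agree modulo $22$. A union bound over chains and sets of indices gives
$$\mathbb P(x_0\text{ is unlucky})\le C16^{n-k}\,2^{12L}\,2^L\,p_0^{L/44}=C16^{n-k}2^{-L}.$$
If $j_0$ is large, Markov's inequality shows that at most a tenth of the offsets are unlucky, outside an event of probability at most $2^{-(n-k)}$.

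From now on we work outside that event. For every admissible $y$, the tubes $\mathsf t(x_0+jh)$ with $0\le j<L$ form a chain. Hence
$$\mu\{x:\mathsf t(x)\text{ is light and occupied}\}\le\tfrac1{10}+\tfrac12. \tag{11}$$

*Step 4: many tubes are heavy.* We have
$$\operatorname{Av}\alpha\le72\sum_{j\in\mathbb Z,\ m\ge1}2^{-|j|-m/8}\le2592 .$$
If $J(x)\not\subseteq[-M,M)$, then $|V(x)|\ge M$ or $\alpha(x)>M$. Such $x$ have measure at most $(36+2592)/M\le1/20$. Together with (10) and (11), this gives
$$\mu\{x:J(x)\in\mathcal H\}\ge3/10. \tag{12}$$

*Step 5: heavy tubes force a loss.* Suppose that $J=J(x)\in\mathcal H$. Then $|J|>\theta_0$, so $\alpha(x)>|J|/2$. Thus there are $j\in\mathbb Z$ and $1\le m\le k$ such that, with $t=2^{|j|+m/8}$,
$$\beta_m(x+jh)>t|J|/2 .$$
Iterating (8) gives
$$|V(x+jh)-v_J|\le|J|+6(2^{|j|}-1)|J|\le6t|J| .$$

For fixed $j,m$, cover each interval $[v_J-6t|J|,\,v_J+6t|J|]$, $J\in\mathcal H$, by $72$ intervals of length $t|J|/6$. By Lemma 6, the resulting family $\mathcal I$ satisfies $\sum_{I\in\mathcal I}1/|I|\le432C_1f/t$. For each $x$ associated with this pair $j,m$, the point $x+jh$, taken modulo $D$, lies in the set of Lemma 7.

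Summing over $j,m$ and using (12), we get
$$\frac3{10}\le\sum_{j\in\mathbb Z}\sum_{m=1}^k\Big(Cf\,2^{-|j|-m/8}(G_{k-m}-G_k)\Big)^{1/2}\le C\sqrt{f\Delta_k}.$$
The last step is Cauchy–Schwarz with the weights $2^{-m/16}$. ∎

**Proof of Proposition 5.** Choose an integer $j_1\ge j_0$ with $2^{1-j_1}\le\varepsilon$. Call $k$ *usable* if $\bar k\ge j_1$ and $f_k\le2^{\bar k/4}$. The other indices contribute at most
$$2j_1+2\sum_{j\ge0}2^{-j/4}\le2j_1+13$$
to $\sum_k1/f_k$.

With probability at least $1-\varepsilon$, the conclusion of Lemma 8 holds for all usable $k$. Suppose that it does, and that an admissible $y$ exists. Telescoping gives
$$c\sum_{k\text{ usable}}\frac1{f_k}\le\sum_{k=1}^n\Delta_k\le G_0\sum_{m\ge1}m2^{-m/16}\le C .$$
This is impossible if $A(\varepsilon)>C/c+2j_1+13$. ∎

## 4. The lower bound

Let $S$ be as in Theorem 3, and let $X$ be an ffiid process in $S$.

We may assume that $S$ is defined by constraints on adjacent pairs of sites. To arrange this, replace the symbol at $v$ by the pattern on $v+[-m,m]^2$, for a suitable $m$. The hypothesis on $S$ is preserved. The new coding radius $R'$ satisfies $\mathbb P(R'>r+2m)\le(2m+1)^2\,\mathbb P(R>r)$, so (1) for $R'$ implies (1) for $R$.

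Put
$$U(r)=\{v:R_v>r\},\qquad\psi(r)=r\,\mathbb P(R>r).$$
The sets $U(r)$ decrease in $r$. The labels within distance $r$ of $v$ determine whether $v\in U(r)$. They also determine $X_v$ when $v\notin U(r)$.

For $s\ge 1$ a power of $2$ and $z\in\mathbb Z^2$, let
$$Q_s(z)=sz+[0,s)^2,\qquad Q_s^+(z)=sz+[-s,2s)^2 .$$
An *$s$-crossing at $z$* is a self-avoiding path in $U(s)\cap Q_s^+(z)$ from $Q_s(z)$ to the inner boundary of $Q_s^+(z)$. The set of $s$-crossings at $z$ depends only on the labels in $sz+[-2s,3s)^2$.

We will twice use the following Peierls bound. Suppose that each $z$ is *marked* with probability at most $p$, by an event depending only on the $s$-crossings at $z$. Marks within a residue class modulo $5$ are independent, and there are $25$ classes. A union bound over paths and their subsets gives, for $0<\eta\le1$,
$$\mathbb P\left(\begin{array}{c}\text{some self-avoiding path of $L$ sites from a}\\ \text{given site has at least $\eta L$ marked sites}\end{array}\right)\le(8p^{\eta/25})^L. \tag{13}$$

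**Lemma 9.** *For every $s$, an $s$-crossing at $0$ exists with probability greater than $\varepsilon_0:=16^{-25}$.*

**Proof.** Suppose not, and mark $z$ if it has an $s$-crossing. If a component of $U(s)$ has diameter at least $3s$, then every $z$ whose box $Q_s(z)$ meets it is marked. By (13) with $\eta=1$, the diameter of the component of $0$ in $U(s)$ has exponential tails.

Keep $X$ outside $U(s)$. On each component of $U(s)$, replace $X$ by the lexicographically first pattern that satisfies all constraints on edges meeting that component. Such a pattern exists, since $X$ provides one. No edge meets two components, so the result lies in $S$.

The new value at a site of $U(s)$ is determined by the labels within distance $s+1$ of its component. So the new process is ffiid with exponential tails, contrary to the hypothesis on $S$. ∎

Fix $\eta=1/3600$, and define $\varepsilon>0$ by $8\varepsilon^{\eta/25}=\varepsilon_0/4$. For $\lambda\ge1$, say that $(s,\lambda)$ is *slow* if
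$$\mathbb P(\text{some $s$-crossing at $0$ has fewer than $\lambda s$ sites})\le\varepsilon .$$
The pair $(1,1)$ is trivially slow.

**Lemma 10.** *There are absolute constants $c>0$ and $A_*\ge3$ with the following property. Suppose that $(s,\lambda)$ is slow, and put*
$$f_k=\max\{1,\ 9\psi(2^ks)/\lambda\},\qquad k\ge0 .$$
*(a) For all $k\ge0$, we have $\psi(2^ks)\ge c\lambda$.*

*(b) If $\sum_{k=0}^n1/f_k\ge A_*$, then $(2^ns,2\lambda)$ is slow.*

**Proof.** Mark $z$ if it has an $s$-crossing with fewer than $\lambda s$ sites. Let $D=2^n\ge4$. Let $E_n$ be the event that, for some $L>D$, a self-avoiding path of $L$ sites starting in $[0,D)^2$ has at least $\eta L$ marked sites. By (13),
$$\mathbb P(E_n)\le D^2\sum_{L>D}(\varepsilon_0/4)^L\le\tfrac12\varepsilon_0D^24^{-D}. \tag{14}$$

Suppose that $E_n$ fails and that $\gamma$ is a $Ds$-crossing at $0$. List the sites $z$ whose boxes $Q_s(z)$ are visited by $\gamma$, in order, and erase loops. This gives a self-avoiding path $\Gamma$ in $[-D,2D)^2$ from $[0,D)^2$ to the inner boundary. It has $L>D$ sites, of which fewer than $\eta L$ are marked.

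For each $z\in\Gamma$, the path $\gamma$ meets $Q_s(z)$ and is not contained in $Q_s^+(z)$. Since $\gamma\subseteq U(s)$, it contains an $s$-crossing at $z$. Hence
$$|\gamma\cap Q_s^+(z)|\ge\lambda s\quad\text{for every unmarked }z\in\Gamma. \tag{15}$$
Each site lies in nine boxes $Q_s^+(z)$, so
$$|\gamma|\ge(1-\eta)L\lambda s/9\ge L\lambda s/18. \tag{16}$$

(a) By Lemma 9, (14) and (16), with probability at least $\varepsilon_0/2$ the set $U(Ds)\cap Q_{Ds}^+(0)$ has at least $\lambda Ds/18$ sites. Its expected size is $9Ds\,\psi(Ds)$. Hence $\psi(Ds)\ge\varepsilon_0\lambda/324$. This covers $k\ge2$. For $k=0,1$, use $\psi(r)\ge\psi(4r)/4$.

(b) Define
$$U_k=\big\{z:\ |U(2^ks)\cap Q_s^+(z)|\ge\lambda s\big\},\qquad0\le k\le n .$$
The set $U_k$ is stationary. Its restrictions to sets at distance at least $3+2^{k+1}$ depend on disjoint sets of labels. By Markov's inequality,
$$\mathbb P(0\in U_k)\le\frac{9s^2\,\mathbb P(R>2^ks)}{\lambda s}\le\frac{f_k}{2^k}.$$
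So $U_k$ is $(2^k,f_k)$-sparse, as is its image under any isometry of $\mathbb Z^2$.

Suppose that $E_n$ fails and that $\gamma$ has fewer than $2\lambda Ds$ sites. By (16), $L<36D$, so $\Gamma$ has fewer than $D/100$ marked sites. Since $\gamma\subseteq U(2^ks)$ for all $k\le n$, (15) shows that every unmarked site of $\Gamma$ lies in $\bigcap_kU_k$.

Assume first that $\Gamma$ ends on the right side of $[-D,2D)^2$. For $0\le x\le D$, let $y(x)$ be the height of the first visit of $\Gamma$ to column $D-1+x$. These visits occur in order, so the total variation of $y$ is at most $L<36D$. Also $|y|\le2D$. Thus $y$ is admissible for the sets $U_k-(D-1,0)$. The other three sides are handled by three other fixed isometries.

Take $A_*\ge A(\varepsilon/8)$. Since $n+1\ge A_*$, we can also take $A_*$ so large that $D\ge4$ and the bound (14) is at most $\varepsilon/2$. By Proposition 5, a $Ds$-crossing at $0$ with fewer than $2\lambda Ds$ sites exists with probability at most $\varepsilon/2+4\cdot\varepsilon/8=\varepsilon$. ∎

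**Proof of Theorem 3.** Start from the slow pair $(1,1)$. Given a slow pair $(s,\lambda)$, let $n$ be the least integer with $\sum_{k=0}^n1/f_k\ge A_*$, and put $n=\infty$ if there is none. Note that $n\ge2$. Lemma 10(a) gives $f_k\le C\psi(2^ks)/\lambda$, so
$$\sum_{0\le k<n}\frac1{\psi(2^ks)}\le\frac C\lambda\sum_{0\le k<n}\frac1{f_k}\le\frac{CA_*}\lambda .$$
If $n=\infty$, stop. Otherwise continue from $(2^ns,2\lambda)$, which is slow by Lemma 10(b).

These blocks of scales partition the set $\{1,2,4,\dots\}$, and $\lambda$ doubles from each block to the next. Therefore
$$\sum_{k\ge0}\frac1{\psi(2^k)}\le2CA_*<\infty. \tag{17}$$
By monotonicity of $\mathbb P(R>r)$, the terms of (1) with $2^{k-1}<r\le2^k$ total at most $2/\psi(2^k)$. This proves (1). ∎

**Proof of Theorem 1(ii).** The proper 3-colorings of $\mathbb Z^2$ form a shift of finite type. By [1, Theorem 2(ii)], every ffiid process in it has $\mathbb ER^2=\infty$. So Theorem 3 applies.

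For $d>2$, restrict the coloring to $\mathbb Z^2\times\{0\}^{d-2}$, and regard the labels on $\{v\}\times\mathbb Z^{d-2}$ as a single label at $v$, as in [1]. This gives an ffiid 3-coloring of $\mathbb Z^2$ with coding radius at most $R$. Hence (1) and (17) hold for $R$ as well. ∎

**Proof of Corollary 2.** By (17), $\psi(2^k)\to\infty$. Monotonicity of the tail then gives $\psi(r)\to\infty$.

The moment $\mathbb E[R/\log^\beta(R+2)]$ is finite if and only if $\sum_{k\ge1}k^{-\beta}\psi(2^k)<\infty$. In that case, Cauchy–Schwarz and (17) give
$$\Big(\sum_{k\ge1}k^{-\beta/2}\Big)^2\le\sum_{k\ge1}k^{-\beta}\psi(2^k)\ \sum_{k\ge1}\frac1{\psi(2^k)}<\infty,$$
so $\beta>2$. Conversely, for $\beta>2$, apply Theorem 1(i) with $\varphi(r)=(\log r)^{\beta/2}/r$ for large $r$. ∎
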